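\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}

\title{The doubling inequality for nanoplates\\ via the Cauchy--Riemann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
We give a short, self-contained proof of the doubling inequality of Morassi, Rosset, Sincich and Vessella for the sixth order differential inequality satisfied by the deflection of an isotropic nanoplate. We factor $\Delta^3$ into six Cauchy--Riemann operators and obtain the required Carleman estimate from one classical first order identity. The hypotheses are unchanged, the reference radius becomes arbitrary, and the exponent in the doubling constant is lowered from $8$ to $3/4$. The three spheres inequality and the Strong Unique Continuation Property follow.

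\section{Introduction}

This note concerns quantitative unique continuation for \textit{nanoplates}, that is, elastic plates so small that the internal length scales of the material affect their response. In the strain gradient theory of Lam et al.\ \cite{Lam}, the deflection $U$ of an isotropic Kirchhoff--Love nanoplate free of body loads solves, in a plane domain,
\begin{equation}\label{eq:plate}
\Big(\tfrac13(b_0-3b_1)\big(\delta_{ij}\Delta U_{,k}+\delta_{ik}\Delta U_{,j}+\delta_{jk}\Delta U_{,i}\big)+5b_1U_{,ijk}\Big)_{,ijk}
=\big((P_{ijlm}+P^h_{ijlm})U_{,lm}\big)_{,ij},
\end{equation}
see \cite[Section 3]{MRSV}. Here commas denote derivatives, repeated indexes are summed, the tensors $P,P^h$ are of class $C^{1,1}$, and $b_0,b_1\in C^{2,1}$ have a positive lower bound. With $b=b_0+2b_1$, the terms of order five and six in \eqref{eq:plate} add up to $b\Delta^3U+3Db\cdot D\Delta^2U$. This leads to the study of
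\begin{equation}\label{eq:ineq}
|\Delta^3U|\le M\Big(|D\Delta^2U|+\sum_{k=0}^4|D^kU|\Big)\qquad\hbox{a.e. in } B_1\subset\R^2 .
\end{equation}

A \textit{doubling inequality} bounds $\int_{B_{2r}}U^2$ by a multiple of $\int_{B_r}U^2$, uniformly for small $r$. It prevents a nontrivial solution from vanishing to infinite order at a point, which is the Strong Unique Continuation Property (SUCP); see Garofalo and Lin \cite{GL}. For powers of the Laplacian, unique continuation from open sets was studied by Protter \cite{Pr}, and the SUCP in \cite{CG} and \cite{CK}, among others. Lin, Nagayasu and Wang \cite{LNW} proved doubling inequalities for perturbations of $\Delta^m$ of order at most $[3m/2]$. For $m=3$ this leaves out the fifth order term in \eqref{eq:ineq}.

The doubling inequality for \eqref{eq:ineq} is the main theorem of Morassi, Rosset, Sincich and Vessella \cite[Theorem 4.8]{MRSV}. It states that, for a certain absolute constant $R_1\in(0,1]$, solutions $U\in H^6(B_1)$ satisfy
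\begin{equation}\label{eq:old}
\int_{B_{2r}}U^2\le C(M)\,N^8\int_{B_r}U^2\quad\hbox{for } r<\frac{R_1}{2^8},
\qquad N=\frac{\int_{B_{R_1}}U^2}{\int_{B_{R_1/2^7}}U^2}.
\end{equation}
Its consequences have been applied to size estimates \cite{Size}, to the determination of the Winkler coefficient \cite{Wink} and to the identification of a rigid inclusion \cite{Rigid}. These works rely on the original proof, which is the only one we know of. That proof starts from Carleman estimates for $\Delta$ and for $\Delta^2$, both taken from \cite{MRV}. It composes them, recovers the fourth derivatives through two applications of a weighted Hessian identity, each followed by a reduction of the radius, and controls the cut-off errors by an interior estimate from \cite{Ho3}.

Our proof needs none of these results. In the plane $\Delta^3=\partial^3\db^3$, and all the derivatives on the right hand side of \eqref{eq:ineq} are combinations of proper factors of $\partial^3\db^3$, of $\partial^4$ and of its conjugate. A single identity (Lemma \ref{lem:id}) shows that, in weighted norms with large parameter $\tau$, removing a factor $\partial$ or $\db$ gains $\tau^{1/2}$. This takes care of all the proper factors. The same identity bounds $\partial^4u$ by $\db\partial^3u$ and $\tau|x|^{-1}\partial^3u$, and this suffices because $\partial^3u$ has already gained $\tau^{3/2}$. In this way we obtain:

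\smallskip
(a) a Carleman estimate for $\Delta^3$ (Proposition \ref{prop:Carl});

(b) inequality \eqref{eq:old}, with any $R\in(0,1]$ in place of $R_1$ and $N^{3/4}$ in place of $N^8$ (Theorem \ref{theo:doub});

(c) the corresponding three spheres inequality (Corollary \ref{cor:three}).
\smallskip

Several ingredients are borrowed, although all are proved below. Lemma \ref{lem:id} is the one variable case of the identity behind H\"ormander's $L^2$ estimates \cite{Ho65}. Donnelly and Fefferman \cite{DF} used it, together with the factorization of $\Delta$, to derive Carleman estimates in the plane. The idea of reaching a doubling inequality through an extra term in the Carleman estimate, depending on the inner radius of the support, is found in Bakri \cite{Ba} and is used in \cite{MRV,MRSV}. The concluding cut-off argument and the choice of $\tau$ follow \cite{MRSV}, and Lemma \ref{lem:Cacc} is a classical interpolation argument. Our contribution is the first order derivation of the Carleman estimate. It is specific to dimension two, which is the setting of \eqref{eq:old}. The results of \cite{MRSV} on the Neumann problem are independent of \eqref{eq:old} and are not discussed here.

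Section \ref{sec:not} fixes the notation, and Section \ref{sec:main} contains the whole proof. The Appendix, which is not needed for (a)--(c), shows that Lemma \ref{lem:id} also yields the Carleman estimate of \cite{MRSV} with its original weight.

\section{Notation}\label{sec:not}

We write $B_r(x_0)$ for the open disk in $\R^2$ with center $x_0$ and radius $r$, and we set
\[
B_r=B_r(0),\qquad A_r=\{x\in\R^2 : r/4<|x|<1\},\qquad |D^ku|^2=\sum_{|\alpha|=k}|D^\alpha u|^2 .
\]
The functions $u$ and $U$ are real valued, while $v$ is complex valued. The value of the constant $C$ may change at each occurrence. Omitting the customary factor $\frac12$, we define
\[
\partial=\partial_{x_1}-i\partial_{x_2},\qquad \db=\partial_{x_1}+i\partial_{x_2},\qquad\hbox{so that}\quad \Delta=\partial\db .
\]
Every derivative of order $k$ is a linear combination of the operators $\partial^p\db^q$ with $p+q=k$, and $|\db^4u|=|\partial^4u|$ since $u$ is real. Therefore
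\begin{equation}\label{eq:T}
T(u):=|D\Delta^2u|+\sum_{k=0}^4|D^ku|\ \le\ C\Big(|\partial^4u|+\sum_{\substack{0\le p,q\le3\\ p+q\le5}}|\partial^p\db^qu|\Big),
\end{equation}
where $C$ is an absolute constant.

\section{Doubling and three spheres inequalities}\label{sec:main}

Inequality \eqref{eq:ineq} reads $|\Delta^3U|\le M\,T(U)$. Since $T$ only involves derivatives of order less than six, it can be \textit{rescaled}: if $U$ satisfies \eqref{eq:ineq} and $B_R(x_0)\subset B_1$, then $x\mapsto U(x_0+Rx)$ satisfies \eqref{eq:ineq} with the same $M$.

\subsection{Carleman estimate}

\begin{lem}\label{lem:id}
Let $\Omega\subset\R^2$ be open, $\varphi\in C^\infty(\Omega;\R)$ and $v\in C_0^\infty(\Omega;\C)$. Then
\begin{equation}\label{eq:id}
\int|\db v|^2e^\varphi=\int|\partial v+v\,\partial\varphi|^2e^\varphi+\int(\Delta\varphi)|v|^2e^\varphi ,
\end{equation}
and the same holds with $\partial$ and $\db$ interchanged.
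\end{lem}

\begin{proof}
Let $Lv=\partial v+v\,\partial\varphi$. For the scalar product $\langle f,g\rangle=\int f\bar g\,e^\varphi$, the formal adjoint of $\db$ is $-L$. Hence
\[
\langle\db v,\db v\rangle-\langle Lv,Lv\rangle=\langle(\db L-L\db)v,v\rangle=\langle(\Delta\varphi)v,v\rangle .
\]
To interchange $\partial$ and $\db$, replace $v$ by $\bar v$.
\end{proof}

For $\tau\ge4$ and $0<r<1$ we use the weight
\begin{equation}\label{eq:w}
w(s)=s^{-\tau}e^{\tau s+r/s},\qquad 0<s\le1,
\end{equation}
which is a decreasing function of $s$. Inside integrals, $w$ stands for $w(|x|)$.

\begin{prop}[{\bf Carleman estimate for $\Delta^3$}]\label{prop:Carl}
There is an absolute constant $C_0$ such that
\begin{equation}\label{eq:Carl}
r^6\int|x|^{-18}u^2\,w+\tau\int T(u)^2\,w\le C_0\int|\Delta^3u|^2\,w
\end{equation}
for every $\tau\ge4$, $r\in(0,1)$ and $u\in H^6_0(A_r)$.
\end{prop}

\begin{proof}
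By density we may take $u\in C_0^\infty(A_r)$. For $v\in C_0^\infty(A_r;\C)$ let
\[
\|v\|_m^2=\int|v|^2|x|^{-m}w .
\]
These norms increase with $m$. Since $\log|x|$ is harmonic, the function $\varphi_m=\log(|x|^{-m}w)$ satisfies $\Delta\varphi_m=\tau|x|^{-1}+r|x|^{-3}$ for every $m$. Thus Lemma \ref{lem:id} gives
\[
\tau\|v\|_{m+1}^2+r\|v\|_{m+3}^2\le\min\big\{\|\partial v\|_m^2,\ \|\db v\|_m^2\big\}.
\]
We use this to remove the factors of $\Delta^3=\partial^3\db^3$ one at a time. Keeping always the first term on the left, or always the second, we get respectively
\begin{gather}
\tau^{m/2}\|\partial^p\db^qu\|_m\le\|\Delta^3u\|_0\qquad(0\le p,q\le3,\quad m=6-p-q),\label{eq:factors}\\
r^3\|u\|_{18}\le\|\Delta^3u\|_0 .\label{eq:rterm}
\end{gather}
Inequality \eqref{eq:rterm} bounds the first term in \eqref{eq:Carl}. By \eqref{eq:T} and \eqref{eq:factors}, it only remains to estimate $\partial^4u$. Identity \eqref{eq:id} also gives $\|\partial v+v\,\partial\varphi_0\|_0\le\|\db v\|_0$, and in $A_r$ we have $|\partial\varphi_0|\le\tau|x|^{-1}+r|x|^{-2}\le2\tau|x|^{-1}$. Taking $v=\partial^3u$ and using \eqref{eq:factors} with $m=2$ and $m=3$, we conclude that
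\[
\|\partial^4u\|_0\le\|\partial^3\db u\|_0+2\tau\|\partial^3u\|_2
\le\big(\tau^{-1}+2\tau\cdot\tau^{-3/2}\big)\|\Delta^3u\|_0\le3\tau^{-1/2}\|\Delta^3u\|_0 .\qedhere
\]
\end{proof}

\subsection{Doubling and three spheres inequalities for solutions}

From now on $U\in H^6(B_1)$ satisfies \eqref{eq:ineq}, all constants depend on $M$ only, and
\[
I(s)=\int_{B_s}U^2 .
\]
We fix $\zeta\in C_0^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ in a neighborhood of $\overline{B_{1/2}}$.

\begin{lem}[Caccioppoli-type inequality]\label{lem:Cacc}
For $0<s\le1$ and $k=0,\dots,6$,
\[
\int_{B_{s/2}}|D^kU|^2\le Cs^{-2k}I(s).
\]
\end{lem}

\begin{proof}
By rescaling, let $s=1$. Set $a_k=\|\zeta^kD^kU\|_{L^2}$ and $S=\max_{0\le k\le5}a_k$. By Plancherel's theorem, $\|D^6(\zeta^6U)\|_{L^2}\le\|\Delta^3(\zeta^6U)\|_{L^2}$. We expand both sides by the Leibniz rule. Since $|D^{6-k}(\zeta^6)|\le C\zeta^k$, and by \eqref{eq:ineq}, we find
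\[
a_6\le\|\zeta^6\Delta^3U\|_{L^2}+CS\le CS .
\]
If $1\le k\le5$ and $f$ is a derivative of $U$ of order $k-1$, an integration by parts gives
\[
\int\zeta^{2k}|Df|^2=-\int\zeta^{k-1}f\,\big(\zeta^{k+1}\Delta f+2k\,\zeta^kDf\cdot D\zeta\big).
\]
Hence $a_k^2\le Ca_{k-1}(a_{k+1}+a_k)\le Ca_{k-1}S$ and, by induction, $a_k\le Ca_0^{2^{-k}}S^{1-2^{-k}}$ for $0\le k\le5$. Choosing $k$ with $a_k=S$, we get $S\le Ca_0$. So $a_k\le Ca_0$ for all $k\le6$.
\end{proof}

\begin{theo}[{\bf Doubling inequality}]\label{theo:doub}
Let $U\in H^6(B_1)$ satisfy \eqref{eq:ineq}, let $0<R\le1$, and assume that $U\not\equiv0$ in $B_{R/2^7}$, so that
\[
N=\frac{\int_{B_R}U^2}{\int_{B_{R/2^7}}U^2}
\]
is defined. There is $C>1$, depending on $M$ only, such that
\begin{equation}\label{eq:doub}
\int_{B_{2r}}U^2\le CN^{3/4}\int_{B_r}U^2\qquad\hbox{for every } 0<r\le\frac{R}{2^8}.
\end{equation}
\end{theo}

Since $N\ge1$, the choice $R=R_1$ gives \eqref{eq:old}. The theorem comes from choosing $\tau$ in the next lemma.

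\begin{lem}\label{lem:cut}
There is $C_1\ge1$, depending on $M$ only, such that for $0<r\le2^{-8}$ and $\tau\ge\tau_0:=C_0M^2+4$,
\begin{equation}\label{eq:cut}
r^{-12}w(2r)I(2r)+w(2^{-7})I(2^{-7})\le C_1\big[\,r^{-12}w(r/4)I(r)+w(1/4)I(1)\,\big].
\end{equation}
\end{lem}

\begin{proof}
Let $E$ be the quantity in square brackets, and let
\[
u(x)=\big(\zeta(2x)-\zeta(2x/r)\big)U(x)\in H_0^6(A_r).
\]
Then $u=U$ in $G=\{r/2<|x|<1/4\}$ and $u=0$ outside $B_{1/2}$. By the Leibniz rule and Lemma \ref{lem:Cacc}, with $s=r$ and $s=1$,
\[
\int_{B_{r/2}\setminus B_{r/4}}|\Delta^3u|^2\le Cr^{-12}I(r),\qquad
\int_{B_{1/2}\setminus B_{1/4}}|\Delta^3u|^2\le CI(1).
\]
Using \eqref{eq:ineq} in $G$ and the monotonicity of $w$, we obtain
\[
\int|\Delta^3u|^2w\le M^2\int_GT(U)^2w+CE .
\]
We insert this in \eqref{eq:Carl}. Since $\tau-C_0M^2\ge1$ and $T(U)\ge|U|$, it follows that
\[
r^6\int_G|x|^{-18}U^2w+\int_GU^2w\le CE .
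\]
Restricting the first integral to $|x|<2r$ and the second to $|x|<2^{-7}$, we get
\[
r^{-12}w(2r)\big(I(2r)-I(r/2)\big)+w(2^{-7})\big(I(2^{-7})-I(r/2)\big)\le CE .
\]
Each of the two subtracted terms is at most $r^{-12}w(r/4)I(r)\le E$, and \eqref{eq:cut} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:doub}]
By rescaling, let $R=1$. By \eqref{eq:w},
\[
\frac{w(2^{-7})}{w(1/4)}\ge\big(32\,e^{-1/4}\big)^\tau\ge16^\tau,\qquad
\frac{w(r/4)}{w(2r)}\le e^4\,8^\tau .
\]
Take $\tau=\tau_0+\log_{16}(C_1N)$. Then $w(2^{-7})I(2^{-7})\ge C_1w(1/4)I(1)$, so these two terms can be dropped from \eqref{eq:cut}. What is left gives
\[
I(2r)\le C_1e^4\,8^\tau I(r)=C_1e^4\,8^{\tau_0}(C_1N)^{3/4}I(r).\qedhere
\]
\end{proof}

\begin{cor}[{\bf Iterated doubling and three spheres inequality}]\label{cor:three}
Under the hypotheses of Theorem \ref{theo:doub}, let $K=CN^{3/4}$ be the constant in \eqref{eq:doub}. For $0<r\le s\le R/2^8$,
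\begin{equation}\label{eq:iter}
\int_{B_s}U^2\le K\Big(\frac sr\Big)^{\log_2K}\int_{B_r}U^2 .
\end{equation}
If moreover $2r\le s$, then
\begin{equation}\label{eq:three}
\int_{B_s}U^2\le\Big(C^{4/3}\int_{B_R}U^2\Big)^{1-\theta}\Big(\int_{B_r}U^2\Big)^{\theta},
\qquad\theta=\frac1{1+\frac32\log_2\frac sr}.
\end{equation}
\end{cor}

\begin{proof}
Let $\ell=\log_2(s/r)$. Applying \eqref{eq:doub} at those radii $r,2r,4r,\dots$ which are smaller than $s$, we get $I(s)\le K^{1+\ell}I(r)$, which is \eqref{eq:iter}. For \eqref{eq:three} we may assume $I(s)>0$. Now $1+\ell\le2\ell$ and $N\le I(R)/I(s)$, so that
$I(s)^{1+3\ell/2}\le\big(C^{4/3}I(R)\big)^{3\ell/2}I(r)$.
\end{proof}

\begin{rem}
The right hand side of \eqref{eq:three} increases when $\theta$ decreases, so Corollary \ref{cor:three} contains \cite[Corollary 4.10]{MRSV}, where $16$ appears in place of $\frac32$.

The SUCP follows in the usual way. Let $Z$ be the set of points $x_0\in B_1$ such that $\int_{B_r(x_0)}U^2=O(r^n)$ as $r\to0$, for every $n$. If $x_0\in Z$ and $R=1-|x_0|$, then $U=0$ in $B_{R/2^8}(x_0)$. Indeed, otherwise \eqref{eq:iter} would apply to $U(x_0+R\,\cdot)$ and give a contradiction as $r\to0$. Hence $Z$ is open and closed in $B_1$, and $U\equiv0$ whenever $Z\ne\emptyset$.
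\end{rem}

\section{Appendix}

The estimate below contains \cite[Proposition 4.5]{MRSV}, which has $5\epsilon$ in place of $3\epsilon$ and is stated for functions supported in $B_{R_1}$.

\begin{prop}
Let $0<\epsilon\le\frac15$ and $\rho(x)=|x|(1+|x|^\epsilon)^{-1/\epsilon}$. There is $C$, depending on $\epsilon$ only, such that for $\tau\ge4$, $0<r<1$ and $u\in C_0^\infty(A_r)$,
\begin{multline*}
\tau\int\rho^{2+\epsilon-2\tau}|D\Delta^2u|^2+\sum_{k=0}^4\tau^{9-2k}\int\rho^{2k+3\epsilon-8-2\tau}|D^ku|^2\\
+\tau^6r^3\int\rho^{-11-2\tau}u^2\le C\int\rho^{4-2\tau}|\Delta^3u|^2 .
\end{multline*}
\end{prop}

\begin{proof}
For $0\le m\le15$ let $\lambda=2\tau-4+m\in[\tau,5\tau]$, $\varphi=-\lambda\log\rho$ and $[v]_m=\int|v|^2\rho^{-\lambda}$. In $A_r$ we have $2^{-1/\epsilon}|x|\le\rho\le|x|$, $1\le e^{r/|x|}\le e^4$ and
\[
|\partial\varphi|=\frac{\lambda}{|x|(1+|x|^\epsilon)},\qquad
\Delta\varphi=\frac{\lambda\epsilon|x|^{\epsilon-2}}{(1+|x|^\epsilon)^2}.
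\]
Lemma \ref{lem:id}, applied with $\varphi+r/|x|$, gives
\begin{equation}\label{eq:A1}
\tau[v]_{m+2-\epsilon}+r[v]_{m+3}\le C\min\big\{[\partial v]_m,\ [\db v]_m\big\}.
\end{equation}
Applied with $\varphi$, it gives $[\partial v+v\,\partial\varphi]_m\le[\db v]_m$, whence
\begin{gather}
[\partial v]_m\le C\big([\db v]_m+\tau^2[v]_{m+2}\big),\label{eq:A2}\\
\tau^2[v]_{m+2}\le C[Dv]_m .\label{eq:A3}
\end{gather}
Let $F=[\Delta^3u]_0$. Iteration of \eqref{eq:A1} yields $\tau^j[\partial^p\db^qu]_{j(2-\epsilon)}\le CF$ for $p,q\le3$ and $j=6-p-q\le3$. The case $j=1$ bounds the term with $D\Delta^2u$. The cases $j=2,3$, together with \eqref{eq:A2} for $v=\partial^3u$ and $m=4-3\epsilon$, give
\[
\tau^{9-2k}[D^ku]_{12-2k-3\epsilon}\le CF
\]
for $k=3,4$, and \eqref{eq:A3} extends this to $k=2,1,0$. Finally, \eqref{eq:A3} and \eqref{eq:A1} give
\[
\tau^2r[v]_{m+5}\le Cr[Dv]_{m+3}\le C[\Delta v]_m .
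\]
Taking $(v,m)=(\Delta^2u,0),\ (\Delta u,5),\ (u,10)$, we obtain $\tau^6r^3[u]_{15}\le CF$.
\end{proof}

\end{document}
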